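# A Rainbow in Every Cell: A Short Proof that the Colorful Carathéodory Problem is in PPAD ∩ PLS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that each of $d$ sets $C_1,\dots,C_d\subset\mathbb Q^d$ has the point $b$ in its positive span. By Bárány's colorful Carathéodory theorem, one can pick a single point from each set so that $b$ lies in the positive span of the picked points. Meunier, Mulzer, Sarrabezolles, and Stein proved that finding such points is in PPAD ∩ PLS, and hence so is finding centerpoints, Tverberg partitions, and points of large simplicial depth.

We give a short proof of their theorem. We label a cubical grid with input points and interpolate the labels. This yields an explicit Lipschitz map whose approximate fixed points give exact solutions. The input may be degenerate, and it is never perturbed.

## 1 Introduction

For a finite set $P\subset\mathbb R^d$, let $\operatorname{pos}(P)$ be the set of its nonnegative linear combinations. Following [13], we say that $P$ *ray-embraces* $b$ if $b\in\operatorname{pos}(P)$. By Carathéodory's theorem, a linearly independent subset of $P$ then does so too. Bárány found a version for several sets $C_1,\dots,C_d$, called *color classes*. A *colorful choice* consists of one point from each class.

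**Theorem 1.1 (Colorful Carathéodory Theorem [1]).** *If each of the nonempty sets $C_1,\dots,C_d\subset\mathbb R^d$ ray-embraces $b$, then so does some colorful choice.*

Appending a coordinate $1$ to all points gives the *convex version*: a point in the convex hull of each of $d+1$ classes in $\mathbb R^d$ is in the convex hull of a colorful choice.

The problem ColorfulCarathéodory asks for the choice in Theorem 1.1, given finite rational sets and a rational $b$. The dimension is part of the input. The problems Tverberg, Centerpoint, and SimplicialCenter, defined in Appendix A, reduce to it.

Bárány and Onn [2] began the algorithmic study of the problem, and Meunier, Mulzer, Sarrabezolles, and Stein [13] placed it in PPAD ∩ PLS. The hard part is PPAD. Their proof perturbs the input, builds a polytopal complex from a parametric linear program, and applies Sperner's lemma to its barycentric subdivision. Since this subdivision depends on the input, it needs its own encoding, pivoting, and orientation procedures. Recently, Hajiaghayi [8] gave a Las Vegas algorithm with polynomial expected running time, based on approximating mixed volumes. This does not by itself give membership in PPAD or PLS, which requires deterministic reductions.

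Simpler topological proofs of the existence statement are known. Polyanskii [15] derives it from the KKM lemma by triangulating a lifted copy of the input. Closest to our argument is that of Frick and Zerbib [7]. They use the Simmons–Su method [18]: color the vertices of a fine triangulation so that each simplex sees every color, and let the color of a vertex choose its label. They then interpolate the labels and use the mapping degree. As they point out, their proof passes to a limit and has no immediate algorithmic consequences.

**Our Results.** We reprove the main theorem of [13] in full (Theorem 4.4). The reduction behind the PPAD part consists of three short lemmas. It needs no general position, no parametric linear program, and no complex built from the input.

We also use the Simmons–Su method, and we run it on Kuhn's triangulation [12], as Deng, Qi, and Saberi [4] did for cake cutting. Our contribution is to apply it to a box that contains a Farkas certificate for every wrong answer. There, a single explicit mesh size gives an exact solution, and no limit is needed.

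The appendices contain only classical arguments. With them, the proof starts from the definitions of PPAD and PLS and assumes only basic polyhedral geometry and polynomial-time linear and convex quadratic programming.

## 2 Preliminaries

**The Classes PPAD and PLS.** A search problem *reduces* to another if instances can be mapped forward, and solutions mapped back, in deterministic polynomial time.

A problem is in PPAD [14] if it reduces to the following task. A directed graph on bit strings of a given length, with in- and outdegrees at most one, is described by predecessor and successor circuits. Given the start of a path, find another node with exactly one incident edge.

A problem is in PLS [9] if it reduces to finding a candidate with no cheaper neighbor. Here candidates have polynomial length and can be recognized in polynomial time. An initial candidate, the costs, and the neighborhoods must be computable in polynomial time.

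**Approximate Fixed Points.** We write $[d]=\{1,\dots,d\}$, and $\|\cdot\|$ denotes the maximum norm. We use the standard computational form of Brouwer's theorem. Appendix C recalls its proof.

**Theorem 2.1 ([14]; see also [5]).** *Suppose that an instance determines, in polynomial time, a dimension $n$ in unary and positive rationals $N,L,\varepsilon$ in binary. Suppose that it also determines an $L$-Lipschitz map $T:[-N,N]^n\to[-N,N]^n$ that can be evaluated at rational points in polynomial time. Then finding a rational $x\in[-N,N]^n$ with $\|T(x)-x\|\le\varepsilon$ is in PPAD.*

## 3 Overview of the Reduction

We read each input point as a linear inequality in $d-1$ variables. By Farkas' lemma, a set ray-embraces $b$ exactly when its inequalities have no common solution. This is the familiar passage to Lovász's colorful Helly theorem (see [1]). In particular, every point of $\mathbb R^{d-1}$ violates an inequality of every color.

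Color the points of a fine grid by their coordinate sum modulo $d$, and label each with an inequality of its color that it violates. Interpolation assigns to every point $x$ an average of inequalities with distinct colors, and $x$ violates this average.

Now push $x$ in the direction that decreases the violation, staying inside a large box. At a fixed point, the violation is already smallest at $x$, so the whole box violates the averaged inequality. A solvable system would have a solution in the box. Hence the inequalities that we averaged have no common solution.

## 4 The Colorful Carathéodory Problem is in PPAD

Let $(C_1,\dots,C_d,b)$ be an instance. Its validity can be checked by linear programming. The cases $b=0$ and $d=1$ are trivial, so we exclude them. Apply an invertible rational linear map that sends $b$ to $e_d$, and multiply each point of each class by a positive integer to clear denominators. This takes polynomial time and preserves the solutions.

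Thus $b=e_d$, and all points have integer coordinates of absolute value at most some integer $m\ge1$. Set
$$
n=d-1,\qquad N=d\cdot d!\,m^d,\qquad \varepsilon=\frac1{4dN^2},\qquad B=[-N,N]^n .
$$
The numbers $N$ and $\varepsilon$ have polynomially many bits, and $nm\le N$.

### 4.1 The Inequalities

For $p\in\mathbb R^d$, let $\bar p\in\mathbb R^n$ consist of its first $n$ coordinates, and put
$$
h_p(y)=\langle\bar p,y\rangle+p_d\qquad(y\in\mathbb R^n).
$$
This expression is linear in $p$, and $h_b$ is the constant function $1$.

**Lemma 4.1.** *Let $P\subseteq C_1\cup\dots\cup C_d$.*

1. *If $P$ ray-embraces $b$, then for every $y\in\mathbb R^n$ there is a $p\in P$ with $h_p(y)\ge1/N$.*
2. *Otherwise, there is a $y\in B$ with $h_p(y)\le0$ for all $p\in P$.*

*Proof.* Consider a nonsingular square linear system with at most $d$ unknowns and integer data of absolute value at most $m$. By Cramer's rule, the coordinates of its solution have absolute value at most $d!\,m^d=N/d$.

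(1) Write $b=\sum\lambda_pp$ with $\lambda_p\ge0$, using linearly independent points of $P$. The at most $d$ coefficients solve a system as above, so $\sum\lambda_p\le N$. Since $\sum\lambda_ph_p(y)=h_b(y)=1$, some $h_p(y)$ is at least $1/N$.

(2) Farkas' lemma gives a vector $w$ with $\langle w,b\rangle=1$ and $\langle w,p\rangle\le0$ for all $p\in P$. As $w_d=1$, the polyhedron $\{y: h_p(y)\le0\text{ for all }p\in P\}$ contains $\bar w$. A minimal nonempty face of this polyhedron is an affine subspace, defined by independent equations $h_p(y)=0$ [17, Chapter 8]. Setting the free variables to zero leaves a system as above, so this face meets $B$. ∎

### 4.2 The Colored Grid

The *color* of $z\in\mathbb Z^n$ is the $i\in[d]$ with $i\equiv z_1+\dots+z_n\pmod d$. Its *label* $\ell(z)$ is the first point $p\in C_i$ that maximizes $h_p(\varepsilon z)$. By Lemma 4.1(1),
$$
h_{\ell(z)}(\varepsilon z)\ge 1/N. \tag{$*$}
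$$
For $x\in\mathbb R^n$ and $t\in[0,1)$, let
$$
z(x,t)=\big(\lfloor x_1/\varepsilon+t\rfloor,\dots,\lfloor x_n/\varepsilon+t\rfloor\big).
$$
We collect the labels of these roundings, and we average them:
$$
R(x)=\{\ell(z(x,t)):0\le t<1\},\qquad F(x)=\int_0^1\ell(z(x,t))\,dt\ \in\ \operatorname{conv}R(x).
$$
This is linear interpolation on Kuhn's triangulation, but we only need the formula.

**Lemma 4.2.** *Let $x,x'\in\mathbb R^n$.*

1. *The set $R(x)$ is contained in a colorful choice. For rational $x$, such a choice and $F(x)$ can be computed in polynomial time.*
2. *$h_{F(x)}(x)\ge 1/N-N\varepsilon$.*
3. *$\|F(x)-F(x')\|\le(2N/\varepsilon)\,\|x-x'\|$.*

*Proof.* (1) As $t$ runs through $[0,1)$, each of the $d-1$ coordinates of $z(x,t)$ changes at most once, and then by $+1$. So the successive values of $z(x,t)$ have strictly increasing coordinate sums that differ by at most $d-1$. They therefore have distinct colors. Take their labels, and add an arbitrary point of each missing color. Sorting the fractional parts of the numbers $x_j/\varepsilon$ gives the at most $d$ intervals on which $z(x,t)$ is constant, and hence both the choice and $F(x)$.

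(2) Let $z=z(x,t)$. Since $\|x-\varepsilon z\|\le\varepsilon$, inequality $(*)$ gives $h_{\ell(z)}(x)\ge1/N-nm\varepsilon\ge 1/N-N\varepsilon$. Integrate over $t$.

(3) For reals $a\le a'$, the nonnegative integer $\lfloor a'+t\rfloor-\lfloor a+t\rfloor$ has integral $a'-a$ over $[0,1)$. So it is nonzero on a set of measure at most $a'-a$. Hence $z(x,t)\ne z(x',t)$ on a set of measure at most $n\|x-x'\|/\varepsilon$. On that set, the two labels are at distance at most $2m$. ∎

### 4.3 The Fixed Point

Let $\pi:\mathbb R^n\to B$ truncate each coordinate to $[-N,N]$. As is usual for variational inequalities [10], define
$$
T:B\to B,\qquad T(x)=\pi\big(x-\overline{F(x)}\big).
$$

**Lemma 4.3.** *If $x\in B$ and $\|T(x)-x\|\le\varepsilon$, then $R(x)$ ray-embraces $b$.*

*Proof.* Put $f=F(x)$ and $x'=T(x)$, and let $y\in B$. Since $x'$ is the Euclidean projection of $x-\bar f$ onto $B$, we have $\langle x-\bar f-x',\,y-x'\rangle\le0$. Therefore
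$$
\langle\bar f,\,y-x'\rangle\ \ge\ \langle x-x',\,y-x'\rangle\ \ge\ -2nN\varepsilon .
$$
Also $\langle\bar f,x'-x\rangle\ge-nm\varepsilon\ge-N\varepsilon$. Together with Lemma 4.2(2), this gives
$$
h_f(y)=h_f(x)+\langle\bar f,x'-x\rangle+\langle\bar f,y-x'\rangle\ \ge\ \frac1N-2dN\varepsilon=\frac1{2N}>0 .
$$
Since $f\in\operatorname{conv}R(x)$, some $p\in R(x)$ has $h_p(y)>0$. This holds for every $y\in B$, so $R(x)$ ray-embraces $b$ by Lemma 4.1(2). ∎

**Theorem 4.4.** *ColorfulCarathéodory, Centerpoint, Tverberg, and SimplicialCenter are in PPAD ∩ PLS.*

*Proof.* The map $\pi$ is $1$-Lipschitz. So by Lemma 4.2, the map $T$ is $(1+2N/\varepsilon)$-Lipschitz and computable in polynomial time. By Theorem 2.1, finding an $x$ with $\|T(x)-x\|\le\varepsilon$ is in PPAD. From any such $x$, Lemma 4.2(1) produces a colorful choice that contains $R(x)$, and this choice ray-embraces $b$ by Lemma 4.3. Thus ColorfulCarathéodory is in PPAD.

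It is in PLS by Lemma B.1, and the other three problems reduce to it by Lemma A.1. ∎

## 5 Conclusion

The colors enter the PPAD reduction through one fact: $d$ consecutive integers are distinct modulo $d$. Degenerate inputs need no separate treatment, because we never pivot between bases of the input. We only rule out Farkas certificates, and Lemma 4.1 bounds their size for every input.

Since PPAD ∩ PLS = CLS [6], all four problems also lie in CLS. Our grid has exponential size, so the reduction gives no fast algorithm. In view of [8], the natural remaining question is whether there is a deterministic polynomial-time one.

## References

[1] I. Bárány. A generalization of Carathéodory's theorem. *Discrete Math.* 40, 1982.

[2] I. Bárány and S. Onn. Colourful linear programming and its relatives. *Math. Oper. Res.* 22, 1997.

[3] D. I. A. Cohen. On the Sperner lemma. *J. Combin. Theory* 2, 1967.

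[4] X. Deng, Q. Qi, and A. Saberi. Algorithmic solutions for envy-free cake cutting. *Oper. Res.* 60, 2012. See also arXiv:0907.1334.

[5] K. Etessami and M. Yannakakis. On the complexity of Nash equilibria and other fixed points. *SIAM J. Comput.* 39, 2010.

[6] J. Fearnley, P. W. Goldberg, A. Hollender, and R. Savani. The complexity of gradient descent: CLS = PPAD ∩ PLS. *J. ACM* 70, 2023.

[7] F. Frick and S. Zerbib. Colorful coverings of polytopes and piercing numbers of colorful $d$-intervals. *Combinatorica* 39, 2019. arXiv:1710.07722.

[8] M. Hajiaghayi. Exact Tverberg partitions and colorful Carathéodory in polynomial time. arXiv:2612.17339, 2026.

[9] D. S. Johnson, C. H. Papadimitriou, and M. Yannakakis. How easy is local search? *J. Comput. System Sci.* 37, 1988.

[10] D. Kinderlehrer and G. Stampacchia. *An Introduction to Variational Inequalities and Their Applications*. Academic Press, 1980.

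[11] M. K. Kozlov, S. P. Tarasov, and L. G. Khachiyan. The polynomial solvability of convex quadratic programming. *USSR Comput. Math. Math. Phys.* 20, 1980.

[12] H. W. Kuhn. Some combinatorial lemmas in topology. *IBM J. Res. Develop.* 4, 1960.

[13] F. Meunier, W. Mulzer, P. Sarrabezolles, and Y. Stein. The rainbow at the end of the line: a PPAD formulation of the colorful Carathéodory theorem with applications. *Proc. SODA*, 2017. arXiv:1608.01921.

[14] C. H. Papadimitriou. On the complexity of the parity argument and other inefficient proofs of existence. *J. Comput. System Sci.* 48, 1994.

[15] A. Polyanskii. KKM meets colorful Carathéodory. arXiv:2610.22829, 2026.

[16] K. S. Sarkaria. Tverberg's theorem via number fields. *Israel J. Math.* 79, 1992.

[17] A. Schrijver. *Theory of Linear and Integer Programming*. Wiley, 1986.

[18] F. E. Su. Rental harmony: Sperner's lemma in fair division. *Amer. Math. Monthly* 106, 1999.

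## A Three Reductions to the Colorful Carathéodory Problem

Let $P\subset\mathbb Q^d$ be finite and nonempty, and set $r=\lceil|P|/(d+1)\rceil$.

- **Tverberg:** partition $P$ into $r$ parts whose convex hulls have a common point.
- **Centerpoint:** find a point $q$ such that every closed halfspace containing $q$ contains at least $r$ points of $P$.
- **SimplicialCenter:** for $|P|\ge d+1$, find a point in the convex hulls of at least $\gamma(d)|P|^{d+1}$ of the $(d+1)$-subsets of $P$. Here $\gamma$ is a fixed positive function. We take $\gamma(d)=(d+1)^{-2(d+1)}$, which matches the bound in [13].

The following arguments are due to Sarkaria [16], Bárány and Onn [2], and Bárány [1].

**Lemma A.1.** *All three problems reduce to ColorfulCarathéodory.*

*Proof.* **Tverberg.** We may assume $r\ge2$. Let $k=(r-1)(d+1)+1\le|P|$, and take distinct $p_1,\dots,p_k\in P$. Let $v_1,\dots,v_{r-1}$ be the unit vectors of $\mathbb R^{r-1}$, and let $v_r=-(v_1+\dots+v_{r-1})$. For $i\in[k]$, put
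$$
C_i=\big\{\big((p_i,1)\otimes v_j,\ 1\big):j\in[r]\big\}\subset\mathbb Q^k .
$$
Each class has average $e_k$, so this is an instance with $b=e_k$.

A solution picks an index $j(i)$ for each $i$, and it represents $e_k$ with coefficients $\lambda_i\ge0$. Set $w_j=\sum_{i:\,j(i)=j}\lambda_i(p_i,1)$. Then $\sum_i\lambda_i=1$ and $\sum_jw_j\otimes v_j=0$. The second equation says that $w_1=\dots=w_r$. By the first, the last coordinate of this vector is $1/r$. Writing $rw_j=(q,1)$, we see that $q$ lies in the convex hull of each part $\{p_i:j(i)=j\}$. Add the remaining points of $P$ to any part.

**Centerpoint.** Given this partition, compute a common point $q$ of the convex hulls by linear programming. A closed halfspace containing $q$ meets all $r$ parts, so $q$ is a centerpoint.

**SimplicialCenter.** Use the same $q$, and note that $\gamma(d)|P|^{d+1}\le(r/(d+1))^{d+1}$. If $r\le d$, one subset suffices, and Carathéodory's theorem provides it. Otherwise, apply the convex version of Theorem 1.1 to every $d+1$ of the parts. This gives $\binom r{d+1}\ge(r/(d+1))^{d+1}$ distinct subsets whose convex hulls contain $q$. ∎

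## B The Colorful Carathéodory Problem is in PLS

As in [13], we use Bárány's descent argument [1].

**Lemma B.1.** *ColorfulCarathéodory is in PLS.*

*Proof.* The candidates are the colorful choices, and we start with the first point of each class. Two choices are neighbors if they differ in one color. The cost of $C$ is the squared Euclidean distance from $b$ to $\operatorname{pos}(C)$. This is the value of a convex quadratic program, so it can be computed exactly in polynomial time [11]. In particular, all costs have denominators at most some $D$ of polynomial bit length. If integer costs are wanted, multiply by $D^2$ and round down, which preserves strict inequalities.

We show that a choice $C$ of positive cost has a cheaper neighbor. Let $q$ be the point of $\operatorname{pos}(C)$ nearest to $b$, and let $u=b-q\ne0$. By optimality, $\langle u,q\rangle=0$ and $\langle u,c\rangle\le0$ for all $c\in C$. So a nonnegative representation of $q$ uses only points of $C$ in the hyperplane $u^\perp$. By Carathéodory's theorem, $d-1$ of them suffice, and some color $i$ is not needed.

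Since $\langle u,b\rangle=\langle u,u\rangle>0$ and $b\in\operatorname{pos}(C_i)$, some $p\in C_i$ has $\langle u,p\rangle>0$. Make $p$ the point of color $i$. The new cone contains $q+tp$ for all $t\ge0$, and this point is closer to $b$ than $q$ for small $t>0$. Hence every local optimum has cost zero and ray-embraces $b$. ∎

## C Approximate Fixed Points

We recall the textbook path-following argument [3, 12, 14].

*Proof of Theorem 2.1.* Let $K=\lceil 2N(L+1)/\varepsilon\rceil$. Identify $z\in\{0,\dots,K\}^n$ with the point $x$ given by $x_j=-N+2Nz_j/K$. Label $z$ with the largest $j$ such that $z_j>0$ and $T(x)_j\le x_j$, or with $0$ if there is none. Label $j\ge1$ does not occur where $z_j=0$, and label $0$ does not occur where some $z_j=K$.

For $0\le k\le n$, give the face $G_k=[0,K]^k\times\{0\}^{n-k}$ Kuhn's triangulation. Its $k$-simplices have integer vertices $u_0,\dots,u_k$ whose successive differences are $e_1,\dots,e_k$ in some order. Crossing the facet opposite $u_i$ replaces $u_i$ by $u_{i-1}+u_{i+1}-u_i$, with indices modulo $k+1$. Only the labels $0,\dots,k$ occur in $G_k$. Call a $k$-simplex of $G_k$ *full* if it has all of them.

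A full $n$-simplex solves the problem. Indeed, the function $T(x)_j-x_j$ is $(L+1)$-Lipschitz, nonnegative at the vertex labeled $0$, and nonpositive at the vertex labeled $j$. So the vertex labeled $0$ satisfies $\|T(x)-x\|\le 2N(L+1)/K\le\varepsilon$.

**The graph.** For $k\ge1$, a *door* of a $k$-simplex of $G_k$ is a facet with labels $0,\dots,k-1$. By the two boundary rules, a door on the boundary of $G_k$ lies in $G_{k-1}$. The nodes are the origin $G_0$ and all simplices that have a door. Each door joins its simplex to the $k$-simplex on the other side or, if it lies in $G_{k-1}$, to the door itself.

A node that is not full has one repeated label, and hence two doors. A full $k$-simplex has one door if $k\ge1$, and it is a door of exactly one $(k+1)$-simplex if $k<n$. So the origin and the full $n$-simplices have degree one, and all other nodes have degree two.

**The orientation.** List the vertices of a door of $\sigma$ by label as $v_0,\dots,v_{k-1}$, and let $w$ be the remaining vertex of $\sigma$. Direct the edge for this door into $\sigma$ if the $k\times k$ determinant
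$$
\det(v_1-v_0,\ \dots,\ v_{k-1}-v_0,\ w-v_0)
$$
is positive, and out of $\sigma$ otherwise. Simplices on opposite sides of a door get opposite signs, so this is well defined. The edge at the origin leaves the origin.

If $\sigma$ has two doors, their vertex lists differ by a transposition, so one edge enters $\sigma$ and one leaves. Now let $\sigma$ be full, with $1\le k<n$. The $(k+1)$-simplex that has $\sigma$ as a door has its remaining vertex at $z_{k+1}=1$. Its determinant for that door therefore equals the determinant of $\sigma$ for its own door. Again, one edge enters $\sigma$ and one leaves.

Nodes, predecessors, and successors can be determined in polynomial time, and strings that encode no node are left isolated. Every end of a path other than the origin is a full $n$-simplex. ∎
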